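\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,tikz-cd,a4wide,mathpazo}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{recollection}[theorem]{Recollection}
\numberwithin{equation}{section}

\newcommand{\Coh}{\mathbf{Coh}}
\newcommand{\Cohb}{\mathsf{Coh}^{\mathsf b}}
\newcommand{\HA}{\mathbf{HA}}
\newcommand{\sfH}{\mathsf H}
\newcommand{\bfD}{\mathbf D}
\newcommand{\bfE}{\mathbf E}
\newcommand{\bfM}{\mathbf M}
\newcommand{\calA}{\mathcal A}
\newcommand{\calC}{\mathcal C}
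\newcommand{\calD}{\mathcal D}
\newcommand{\calN}{\mathcal N}
\newcommand{\calO}{\mathcal O}
\newcommand{\calS}{\mathcal S}
\newcommand{\calU}{\mathcal U}
\newcommand{\calX}{\mathcal X}
\newcommand{\calY}{\mathcal Y}
\newcommand{\id}{\mathsf{id}}
\newcommand{\red}{\mathsf{red}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator*{\colim}{colim}

\title[A short construction of nilpotent COHAs]{A short construction of nilpotent cohomological Hall algebras of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth quasi-projective surface and $Z\subset X$ a closed subscheme. For $Z$ proper, Diaconescu, Porta, Sala, Schiffmann and Vasserot proved that the (motivic, equivariant) Borel--Moore homology of the stack of sheaves set-theoretically supported on $Z$ is an associative algebra, which depends only on the formal completion $\widehat X_Z$.

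We give a short proof of their theorem, valid for every $Z$. The support condition is closed because the support of a flat family has open image in the base. The algebra depends only on $\widehat X_Z$ because of the Artin--Rees lemma. No ind-coherent sheaves, Harder--Narasimhan bounds or homology of ind-stacks are needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper gives a short proof of the existence theorem for \emph{nilpotent} cohomological Hall algebras (COHAs) of Diaconescu, Porta, Sala, Schiffmann and Vasserot \cite{DPSSV}. These algebras are attached to a smooth surface $X$ and a closed subscheme $Z$, and they govern Hecke modifications of sheaves along $Z$. We begin by recalling where they come from and what has to be proved.

The COHA of all properly supported sheaves on $X$ is due to Kapranov and Vasserot \cite{KV}. Porta and Sala \cite{PS} studied the derived stacks behind it. Together with Khan's Gysin maps \cite{Khan}, their work gives the product in any oriented motivic homology theory; see \cite{DPS}. Nilpotent variants were considered by Schiffmann and Vasserot for quivers \cite{SV}, and by Sala and Schiffmann for Higgs sheaves \cite{SS}. There one restricts the Hall correspondence to a closed substack, pulled back from a good moduli space or from the Hitchin base. We refer to \cite{DHSM,Hen} for this restriction at the level of sheaves, and to \cite{DHKSV} for COHAs relative to the Chow variety.

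For a general pair $(X,Z)$ there is no evident base to use: the support one-cycle, for instance, ignores isolated points of the support. Two things must therefore be proved. The first is that being supported on $Z$ is a closed condition. The second, needed for the local computations of \cite{DPSSV-Y}, is that the product depends only on the formal completion $\widehat X_Z$. In \cite{DPSSV}, the first is obtained from a theory of admissible indgeometric stacks and from bounds on Harder--Narasimhan strata, and the second from a theory of relative ind-coherent sheaves. We know of no other proof in this generality.

\subsection{Main results}

Let $X$ be a smooth quasi-projective surface over a field $k$ of characteristic zero, and let $Z\subset X$ be a closed subscheme. Write $I$ for the ideal of $Z_\red$ and $Z_n$ for the subscheme defined by $I^n$. Let $\Coh(X)$ be the derived stack of properly supported coherent sheaves on $X$, and let $\Coh_Z(X)$ be the subfunctor of families that vanish away from $Z$.

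\begin{thmintro}[Theorems~\ref{thm:closed} and~\ref{thm:colimit}]\label{thmA}
\hfill
\begin{enumerate}
\item The sheaves set-theoretically supported on $Z$ are the points of a reduced closed substack $\calN_Z\subset\Coh(X)$, and $\Coh_Z(X)$ is the formal completion of $\Coh(X)$ along $\calN_Z$.
\item Direct image induces an equivalence $\colim_n\Coh(Z_n)\simeq\Coh_Z(X)$ of derived moduli functors, and likewise for the functors of extensions.
\end{enumerate}
\end{thmintro}

The introduction of \cite{DPSSV} raises the problem of defining $\calN_Z$ without first constructing an ind-stack. Our proof of (1) does so. A flat family on $X\times S$ remains flat on $(X\smallsetminus Z)\times S$, and the locus where a flat family has nonzero fibres is open, whether or not its support is proper. For (2), it suffices to work with ordinary bounded coherent complexes. The difference between morphisms on $Z_n$ and morphisms on $X$ is then controlled by two Tor modules, which vanish in the limit by the Artin--Rees lemma.

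We deduce the main theorem of \cite{DPSSV} (Theorem~D there, stated in full in \S5.3). Let $\sfH$ be Borel--Moore homology with oriented coefficients in any motivic formalism, equivariant for any torus that acts on $X$ and preserves $Z$. Let $q$ send an extension to its two ends, and let $p$ send it to its middle term.

\begin{thmintro}[Theorem~\ref{thm:main}]\label{thmB}
The product $p_*q^!$ makes $\HA_{X,Z}\coloneqq\sfH(\calN_Z)$ a unital associative topological algebra, graded by numerical classes. It is functorial in isomorphisms of formal schemes $\widehat X_Z\simeq\widehat{X'}_{Z'}$, in inclusions $Z'\subset Z$, and in the motivic formalism.
\end{thmintro}

This is the same algebra as in \cite{DPSSV} (Remark~\ref{rem:comparison}). We do not need the assumption made there that $Z$ is closed in a projective compactification of $X$.

We import two things, both of which \cite{DPSSV} also imports: the Borel--Moore homology of derived Artin stacks (Recollection~\ref{rec:homology}) and the basic geometry of $\Coh(X)$ (Recollection~\ref{rec:ambient}). Neither involves $Z$. No result proved in \cite{DPSSV} is used. We do not reprove its general theory of admissible indgeometric stacks, or its description of the $0$-dimensional COHA.

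Several ideas below are not ours. Defining the product by refined pullback from $X$ is mentioned in the introduction of \cite{DPSSV}, and set aside there because the result might depend on $X$. The associativity argument is the usual one; compare \cite{DK,KV,PS}. Lemma~\ref{lem:open} is classical \cite[2.4.6]{EGA4}, and so is Lemma~\ref{lem:AR}; see \cite{Andre}. Proposition~\ref{prop:colimit} is essentially the restriction of \cite[Proposition~7.4.5]{GR14} to compact objects; for classical schemes compare \cite[Lemma~7.40]{Rouquier} and \cite{Orlov}. Its final d\'evissage also appears in \cite[\S4.2]{DPSSV}. We prove all three statements directly. Our contribution is to show that they suffice.

\subsection*{Structure of the paper}

In \S\ref{sec:homology} we recall Borel--Moore homology and add supports to it. Theorem~\ref{thmA} is proved in \S\ref{sec:moduli}, and Theorem~\ref{thmB} in \S\ref{sec:COHA}.

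\subsection*{Notation}

Everything is over $k$. Fibre products and tensor products are derived, and $\pi_i$ denotes homology in degree $i$. For a noetherian derived scheme $Y$, we write $\Cohb(Y)$ for the stable $\infty$-category of complexes with bounded coherent homology.

A \emph{test scheme} is an affine derived scheme $S=\Spec B$ such that $\pi_0B$ is of finite type over $k$ and $\bigoplus_i\pi_iB$ is a finite $\pi_0B$-module. An \emph{Artin stack} is a quasi-separated derived Artin stack locally almost of finite type. Artin stacks embed fully faithfully into presheaves of spaces on test schemes \cite[Chapter~2, \S\S1.7 and 4.4]{GR17}. We regard all moduli functors as such presheaves, and we compute their colimits objectwise.

We keep $X$, $Z$, $I$ and $Z_n$ as above and put $U\coloneqq X\smallsetminus Z$. We fix a torus $T$, possibly trivial, acting on $X$ and preserving $Z$. It then preserves every $Z_n$.

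\section{Borel--Moore homology with supports}\label{sec:homology}

In this section we state the properties of homology that we use and extend them to closed subsets. All stacks carry a $T$-action, all morphisms are equivariant, and all closed subsets are invariant.

\subsection{Homology of Artin stacks}

\begin{definition}
A morphism of Artin stacks is \emph{locally proper} (``locally rpas'' in \cite{DPS}) if its restriction to each connected component of the source is representable by proper algebraic spaces. It is a \emph{Gysin morphism} if it is quasi-compact and derived lci, and each of its base changes is bijective on connected components.
\end{definition}

Both classes are stable under composition and base change, hence under products. Closed immersions are locally proper.

\begin{recollection}\label{rec:homology}
Fix \emph{coefficients} $(\bfD,\calA,\Gamma)$ in the sense of \cite{DPS}: an $R$-linear motivic formalism $\bfD$, an oriented commutative algebra $\calA\in\bfD(\Spec k)$, and a subgroup $\Gamma\subset\mathsf{Pic}(\bfD(\Spec k))$ closed under Thom twists. For an Artin stack $\calX$, let $\sfH(\calX)$ be the associated $\Gamma$-graded Borel--Moore homology of $[\calX/T]$ relative to $\mathsf BT$. It is a formal sum of pro-$R$-modules,
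\[
\sfH(\calX)=\bigoplus_{\alpha\in\pi_0(\calX)}\ \underset{\calU\subset\calX_\alpha}{\text{``lim''}}\ \sfH(\calU),
\]
where $\calU$ runs over the quasi-compact opens of the component $\calX_\alpha$. Taking actual limits and sums gives a topological $R$-module, and turns morphisms into continuous maps. The following properties hold.
\begin{enumerate}
\item[(H1)] Locally proper morphisms $g$ have pushforwards $g_*$, and Gysin morphisms $f$ have pullbacks $f^!$. Both are functorial.
\item[(H2)] If $f$ and $g$ have the same target, and $f'$ and $g'$ are their base changes along each other, then $f^!g_*=g'_*f'^!$.
\item[(H3)] There is an associative exterior product $\boxtimes\colon\sfH(\calX)\otimes\sfH(\calY)\to\sfH(\calX\times\calY)$, with unit $1\in\sfH(\Spec k)$. It commutes with pushforwards and pullbacks.
\item[(H4)] Pushforward along a surjective closed immersion is an isomorphism.
\item[(H5)] A morphism of coefficients induces maps $\sfH(\calX)\to\sfH'(\calX)$ compatible with $g_*$, $f^!$, $\boxtimes$ and $1$.
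\end{enumerate}
Properties (H1)--(H3) and (H5) say that $\sfH$ is a lax monoidal functor on correspondences, naturally in the coefficients. This is proved in \cite{DPS}, building on \cite{Khan}. It applies to the quotients by $T$ because $T$ is connected, so that $\calX$ and $[\calX/T]$ have the same components. Property (H4) follows from localization and derived invariance \cite[\S2]{Khan}, applied to each $\calU$.
\end{recollection}

\subsection{Supports}

We identify a closed subset $C$ of an Artin stack $\calX$ with the corresponding reduced classical closed substack. A \emph{model} of $C$ is any closed immersion $\calC\to\calX$ with image $C$. Then $\calC_\red=C$, and we identify $\sfH(C)$ with $\sfH(\calC)$ by (H4).

\begin{construction}\label{con:supports}
Let $C\subset\calX$ and $D\subset\calY$ be closed. A locally proper morphism $g\colon\calX\to\calY$ with $g(C)\subset D$ restricts to a locally proper morphism $C\to D$, and so gives $g_*\colon\sfH(C)\to\sfH(D)$. A Gysin morphism $f\colon\calX\to\calY$ gives, by base change,
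\[
f^!\colon\sfH(D)\longrightarrow\sfH(\calX\times_\calY D)=\sfH(f^{-1}D).
\]
\end{construction}

\begin{lemma}\label{lem:supports}
These operations satisfy \textup{(H1)--(H3)} and \textup{(H5)}. In particular, they commute with enlarging supports.
\end{lemma}

\begin{proof}
By (H1), we may compute $g_*$ with any morphism of models $\calC\to\calD$ over $g$. By (H2) for $D\to\calD$, we may compute $f^!$ with $\calX\times_\calY\calD\to\calD$, for any model $\calD$. By (H3), we may compute $\boxtimes$ with any models. Now take the derived preimage as the model of each preimage. Every identity then becomes the corresponding one in Recollection~\ref{rec:homology}. For instance, if $g\colon\calY'\to\calY$ maps $D'$ into $D$, base change with supports is (H2) for $\calX\times_\calY D\to D$ and $D'\to D$. The last assertion is the case $g=\id$.
\end{proof}

\section{Derived moduli of nilpotent sheaves}\label{sec:moduli}

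In this section we recall the stack of coherent sheaves and prove Theorem~\ref{thmA}.

\subsection{Families and flags}

\begin{definition}
Let $Y$ be a quasi-projective scheme and $S$ a test scheme. A \emph{family} on $Y$ over $S$ is an object of $\Cohb(Y\times S)$ that is flat over $S$ and has support proper over $S$. An \emph{$r$-flag} is a chain
\[
0=F_0\longrightarrow F_1\longrightarrow\dots\longrightarrow F_r
\]
whose cofibres $F_j/F_i$, for $i<j$, are all families. We write $\calS_r\Coh(Y)(S)$ for the space of $r$-flags. We let $\calS_r\Coh_Z(X)\subset\calS_r\Coh(X)$ be the subfunctor of flags that vanish on $U\times S$. For $r=1$ we omit $\calS_r$.
\end{definition}

A flat module over a test scheme is bounded, so these families are those of \cite[\S2]{PS}. Direct image along a closed immersion $Y\to Y'$ commutes with base change in $S$, and so gives a map $\calS_r\Coh(Y)\to\calS_r\Coh(Y')$. This map is equivariant if the immersion is.

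Put $\bfM\coloneqq\Coh(X)$ and $\bfM_r\coloneqq\calS_r\Coh(X)$. The Hall correspondence is
\[
\bfM\times\bfM\xleftarrow{\ q\ }\bfM_2\xrightarrow{\ p\ }\bfM,\qquad q(F_\bullet)=(F_2/F_1,\,F_1),\qquad p(F_\bullet)=F_2.
\]

\begin{recollection}\label{rec:ambient}
\emph{The functors $\bfM$ and $\bfM_2$ are Artin stacks, $q$ is a Gysin morphism, and $p$ is locally proper.}

For $\bfM$, see \cite[\S2.3.1]{PS} and \cite[Tag~0DLX]{Stacks}. Over a pair of families $(F'',F')$, the map $q$ is the total space of $\RHom(F'',F')[1]$, where the relative $\RHom$ is perfect of cohomological amplitude $[0,2]$ \cite[Propositions~3.6 and~3.11]{PS}. If this complex is locally $E^0\to E^1\to E^2$, the total space is the quotient by $E^0$ of the derived kernel of $E^1\to E^2$. So $q$ is quasi-compact and derived lci. It has a section and geometrically connected fibres, so its base changes are bijective on components. Finally, the classical truncation of $p$ is a relative Quot scheme. The Hilbert polynomial of the quotient, computed on a projective compactification of $X$, is locally constant, and the Quot scheme is proper once this polynomial is fixed \cite[Chapter~5]{FGA}.
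\end{recollection}

\subsection{Closedness}

\begin{lemma}\label{lem:open}
Let $Y\to S$ be a morphism of finite type between classical noetherian schemes, and let $F$ be an $S$-flat coherent sheaf on $Y$. Then the set of $s\in S$ with $F|_{Y_s}\neq0$ is open.
\end{lemma}

\begin{proof}
By Nakayama's lemma this set is the image of the support of $F$, so it is constructible by Chevalley's theorem. It remains to show that it is stable under generization. Let $y$ be a point of the support lying over $s$. The stalk $F_y$ is flat over $\calO_{S,s}$ and $F_y/\mathfrak m_sF_y\neq0$, so $F_y$ is faithfully flat over $\calO_{S,s}$. Hence $F_y\otimes_{\calO_{S,s}}\kappa(s')\neq0$ for every generization $s'$ of $s$, and therefore $F|_{Y_{s'}}\neq0$.
\end{proof}

Let $\calN=\calN_Z$ be the set of points of $\bfM$ represented by a field $K\supset k$ and a sheaf on $X_K$ that vanishes on $U_K$. This condition does not depend on the representative, and it is $T$-invariant.

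\begin{theorem}\label{thm:closed}
\hfill
\begin{enumerate}
\item The subset $\calN\subset\bfM$ is closed.
\item A map from a test scheme to $\bfM$ factors through $\Coh_Z(X)$ if and only if its image lies in $\calN$. In other words, $\Coh_Z(X)$ is the formal completion of $\bfM$ along $\calN$.
\item We have $q^{-1}(\calN\times\calN)=p^{-1}(\calN)$ as subsets of $\bfM_2$, and
\[
\bfM_2\times_{\bfM\times\bfM}\bigl(\Coh_Z(X)\times\Coh_Z(X)\bigr)\ =\ \calS_2\Coh_Z(X)\ =\ \bfM_2\times_{\bfM}\Coh_Z(X).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Closedness can be checked on a smooth atlas of the classical truncation of $\bfM$. So let $F$ be a family over a classical test scheme $S$. The points of $S$ that do not map to $\calN$ are those where $F|_{U\times S}$ has a nonzero fibre. They form an open set by Lemma~\ref{lem:open}. This proves (1).

Let $F$ be a family over any test scheme $S=\Spec B$. Flatness gives $\pi_iF=\pi_iB\otimes_{\pi_0B}\pi_0F$, so $F$ vanishes on $U\times S$ if and only if $\pi_0F$ does. By Nakayama's lemma this can be checked on the fibres over the points of $S$. This proves (2).

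Over a field, a $2$-flag is a short exact sequence of sheaves. Its middle term vanishes on $U$ if and only if both ends do. This is the first assertion of (3), and the second follows from it by (2).
\end{proof}

In particular, $\calN$ with its reduced structure is a classical Artin stack. By (2), it has the following universal property:
\begin{equation}\label{eq:universal}
\parbox{0.8\textwidth}{\emph{every map from a reduced classical Artin stack to $\Coh_Z(X)$ factors uniquely through $\calN\to\Coh_Z(X)$.}}
\end{equation}
Thus $\calN$ is the reduction of $\Coh_Z(X)$.

\subsection{Infinitesimal neighborhoods}

\begin{lemma}\label{lem:AR}
Let $C$ be a classical noetherian ring, $J$ an ideal, $F$ a finite $C$-module and $i\geq1$. For every $n$, the map $\Tor_i^C(C/J^{n'},F)\to\Tor_i^C(C/J^n,F)$ is zero for $n'\gg n$.
\end{lemma}

\begin{proof}
Replacing $F$ by a syzygy, we may assume $i=1$. Write $F=P/L$ with $P$ finite free. Then $\Tor_1^C(C/J^n,F)=(L\cap J^nP)/J^nL$, and the Artin--Rees lemma gives $L\cap J^{n'}P\subset J^nL$ for $n'\gg n$.
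\end{proof}

\begin{proposition}\label{prop:colimit}
For every test scheme $S=\Spec B$, direct image defines a fully faithful functor
\[
\colim_n\Cohb(Z_n\times S)\longrightarrow\Cohb(X\times S).
\]
Its essential image consists of the complexes that vanish on $U\times S$.
\end{proposition}

\begin{proof}
Let $F,G\in\Cohb(Z_m\times S)$, and use the same letters for their direct images. For full faithfulness we must show that
\begin{equation}\label{eq:hom}
\colim_{n\geq m}\RHom_{Z_n\times S}(F,G)\longrightarrow\RHom_{X\times S}(F,G)
\end{equation}
is an equivalence. Filtered colimits commute with finite limits, so Mayer--Vietoris for a finite affine cover reduces us to $X=\Spec A$. Both sides are exact in $F$, so we may also assume that $F$ is concentrated in degree $0$. It is then a finite module over $C\coloneqq A\otimes_k\pi_0B$, killed by $I^m$.

Put $B_n\coloneqq A/I^n\otimes_kB$. For $n\geq m$, let $K_n$ be the fibre of the counit $A/I^n\otimes_AF\to F$, a map of $B_n$-modules. By adjunction we have fibre sequences
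\[
\RHom_{B_n}(F,G)\longrightarrow\RHom_{A\otimes_kB}(F,G)\longrightarrow\RHom_{B_n}(K_n,G).
\]
They form a direct system. On the last term, the transition from $n$ to $n'$ is restriction of scalars followed by precomposition with the natural map $K_{n'}\to K_n$. It is therefore enough to show that, for each $n$, some $K_{n''}\to K_n$ is null as a map of $B_{n''}$-modules.

The counit is an isomorphism on $\pi_0$, and $A$ has global dimension at most $2$. So $K_n$ has homology only in degrees $i=1,2$. As $C$ is flat over $A$, this homology is
\[
\pi_iK_n=\Tor_i^A(A/I^n,F)=\Tor_i^C(C/I^nC,F).
\]
By Lemma~\ref{lem:AR} there are transition maps
\[
K_{n''}\xrightarrow{\ u\ }K_{n'}\xrightarrow{\ w\ }K_n\qquad\text{with}\qquad\pi_1(u)=0,\quad\pi_2(w)=0.
\]
Consider the fibre sequence of $B_{n''}$-modules $\pi_2(K_{n'})[2]\to K_{n'}\to\pi_1(K_{n'})[1]$. The composite of $u$ with the second arrow factors through $\pi_1(u)[1]$, so $u$ lifts to $\pi_2(K_{n'})[2]$. The composite of the first arrow with $w$ factors through $\pi_2(w)[2]$, so it is null. Hence $wu$ is null, and \eqref{eq:hom} is an equivalence.

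The functor is exact and fully faithful, so its essential image is stable under shifts and extensions. It contains every coherent sheaf that vanishes on $U\times S$, because such a sheaf is killed by a power of $I$. It therefore contains every bounded coherent complex that vanishes on $U\times S$. The opposite inclusion is clear.
\end{proof}

\begin{theorem}\label{thm:colimit}
For every $r$, direct image gives a $T$-equivariant equivalence
\[
\colim_n\calS_r\Coh(Z_n)\xrightarrow{\ \sim\ }\calS_r\Coh_Z(X).
\]
These equivalences commute with $p$ and $q$.
\end{theorem}

\begin{proof}
The maps are equivariant and commute with $p$ and $q$ by construction. Evaluate them on a test scheme $S$. Forming the space of chains of a fixed length commutes with filtered colimits of $\infty$-categories. So Proposition~\ref{prop:colimit} gives the statement with arbitrary chains of bounded coherent complexes in place of flags. Direct image along a closed immersion preserves cofibres, and it changes neither the support nor the underlying $\calO_S$-module. Hence a chain on $Z_n\times S$ is a flag if and only if its direct image is one.
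\end{proof}

\begin{remark}
Each $\Coh(Z_n)$ is an Artin stack \cite[\S2.3.1]{PS}. On classical truncations, it is cut out in $\Coh(Z_{n+1})$ by the vanishing of the multiplication map from $I^n\otimes F$ to $F$, which is a closed condition \cite[Theorem~5.8 and Remark~5.9]{FGA}. So Theorems~\ref{thm:closed} and~\ref{thm:colimit} also recover Theorems~A and~B of \cite{DPSSV}. We will not need this.
\end{remark}

\section{The nilpotent cohomological Hall algebra}\label{sec:COHA}

In this section we construct the Hall product on $\sfH(\calN)$ and prove Theorem~\ref{thmB}.

\subsection{The Hall product}

\begin{construction}\label{con:product}
Let $C_1,C_2,C_3\subset\bfM$ be invariant closed subsets with $p(q^{-1}(C_1\times C_2))\subset C_3$. By Recollection~\ref{rec:ambient} and Construction~\ref{con:supports}, we have a map
\[
\mu\coloneqq p_*\circ q^!\circ\boxtimes\colon\ \sfH(C_1)\otimes\sfH(C_2)\longrightarrow\sfH(C_3).
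\]
By Lemma~\ref{lem:supports}, it commutes with enlarging the $C_i$ and with changing coefficients. By Theorem~\ref{thm:closed}, we may take $C_1=C_2=C_3=\calN$.
\end{construction}

\begin{proposition}\label{prop:associative}
The product $\mu$ on $\sfH(\calN)$ is associative and unital.
\end{proposition}

\begin{proof}
Consider the two commutative squares
\[
\begin{tikzcd}[column sep=large]
\bfM_3\arrow{r}{b}\arrow{d}[swap]{a}&\bfM_2\arrow{d}{q}\\
\bfM_2\times\bfM\arrow{r}{p\times\id}&\bfM\times\bfM
\end{tikzcd}
\qquad\qquad
\begin{tikzcd}[column sep=large]
\bfM_3\arrow{r}{b'}\arrow{d}[swap]{a'}&\bfM_2\arrow{d}{q}\\
\bfM\times\bfM_2\arrow{r}{\id\times p}&\bfM\times\bfM
\end{tikzcd}
\]
defined by
\begin{align*}
a(F_\bullet)&=(F_2/F_1\to F_3/F_1,\ F_1),&b(F_\bullet)&=(F_1\to F_3),\\
a'(F_\bullet)&=(F_3/F_2,\ F_1\to F_2),&b'(F_\bullet)&=(F_2\to F_3).
\end{align*}
Both are cartesian. In the first, one recovers $F_2$ as the fibre product of $F_3$ and $F_2/F_1$ over $F_3/F_1$. In the second, one concatenates the two arrows. In each case the result is a flag, since an extension of families is a family. In particular $\bfM_3$ is an Artin stack, $a$ and $a'$ are Gysin morphisms, and $b$ and $b'$ are locally proper.

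We have $pb=pb'\eqqcolon p_3$, the map sending a flag to $F_3$. We also have $(q\times\id)a=(\id\times q)a'\eqqcolon q_3$, the map sending a flag to $(F_3/F_2,F_2/F_1,F_1)$. On $\sfH(\calN)^{\otimes3}$, Lemma~\ref{lem:supports} and the first square give
\[
\mu(\mu\otimes\id)=p_*\,q^!\,(p\times\id)_*\,(q\times\id)^!\,\boxtimes
=p_*\,b_*\,a^!\,(q\times\id)^!\,\boxtimes
=(p_3)_*\,q_3^!\,\boxtimes.
\]
The second square gives the same expression for $\mu(\id\otimes\mu)$.

The zero sheaf is the closed substack $\calN_\emptyset=\Spec k$ of $\calN$. The base change of $q$ to $\calN_\emptyset\times\calN$ or to $\calN\times\calN_\emptyset$ is an equivalence, since it classifies the flags $F\xrightarrow{\sim}F$, respectively $0\to F$. Under this equivalence $p$ becomes the identity of $\calN$. By (H3), the image of $1\in\sfH(\calN_\emptyset)$ in $\sfH(\calN)$ is a two-sided unit.
\end{proof}

\subsection{The existence theorem}

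\begin{theorem}\label{thm:main}
Let $X$ be a smooth quasi-projective surface over a field $k$ of characteristic zero, let $Z\subset X$ be a closed subscheme, and let $T$ be a torus acting on $X$ and preserving $Z$. For all coefficients $(\bfD,\calA,\Gamma)$, the product $p_*\circ q^!\circ\boxtimes$ makes
\[
\HA_{X,Z}\coloneqq\sfH(\calN_Z)
\]
a unital associative algebra in formal sums of pro-$R$-modules, and hence a topological algebra. It is graded by any locally constant function $v$ from $\calN_Z$ to an abelian group $\Lambda$ that is additive in short exact sequences, such as the numerical class. Moreover:
\begin{enumerate}
\item if $(X',Z')$ is a second such pair, a $T$-equivariant isomorphism of formal $k$-schemes $\widehat X_Z\simeq\widehat{X'}_{Z'}$ induces an isomorphism of algebras $\HA_{X,Z}\simeq\HA_{X',Z'}$;
\item for an invariant closed subscheme $Z'\subset Z$, pushforward along $\calN_{Z'}\subset\calN_Z$ is a morphism of algebras $\HA_{X,Z'}\to\HA_{X,Z}$;
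\item a morphism of coefficients $(\bfD,\calA,\Gamma)\to(\bfD',\calA',\Gamma')$ induces a morphism between the corresponding algebras.
\end{enumerate}
All these morphisms are continuous and compatible with composition.
\end{theorem}

\begin{proof}
The algebra structure is Proposition~\ref{prop:associative}. The fibres $\calN_\lambda$ of $v$ are open and closed in $\calN$, so $\sfH(\calN)=\bigoplus_\lambda\sfH(\calN_\lambda)$. Additivity says that $p(q^{-1}(\calN_\lambda\times\calN_{\lambda'}))\subset\calN_{\lambda+\lambda'}$. The grading, (2) and (3) now follow because $\mu$ and the unit are compatible with enlarging supports and changing coefficients (Construction~\ref{con:product}).

We prove (1). The ideal $I\calO_{\widehat X_Z}$ is the largest ideal of definition of $\widehat X_Z$, and its $n$-th power defines $Z_n$. So an isomorphism $\widehat X_Z\simeq\widehat{X'}_{Z'}$ restricts to an isomorphism of towers $(Z_n)_n\simeq(Z'_n)_n$. By Theorem~\ref{thm:colimit}, it induces an equivariant equivalence between the correspondence
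\begin{equation}\label{eq:formal}
\Coh_Z(X)\times\Coh_Z(X)\xleftarrow{\ q\ }\calS_2\Coh_Z(X)\xrightarrow{\ p\ }\Coh_Z(X)
\end{equation}
and its analogue for $(X',Z')$. This equivalence preserves the zero sheaf and is compatible with composition of isomorphisms.

It remains to express the algebra in terms of \eqref{eq:formal} alone. The stack $\calN$ is determined by \eqref{eq:universal}. So is its $T$-action, because the stacks $T^j\times\calN$ are reduced. By Theorem~\ref{thm:closed}(3), the Artin stack used to define $q^!$ is
\[
\bfE\coloneqq\bfM_2\times_{\bfM\times\bfM}(\calN\times\calN)=\calS_2\Coh_Z(X)\times_{\Coh_Z(X)\times\Coh_Z(X)}(\calN\times\calN).
\]
Thus \eqref{eq:formal} determines $\bfE\to\calN\times\calN$, including its derived structure. By \eqref{eq:universal}, the map $p\colon\bfE_\red\to\Coh_Z(X)$ lifts uniquely to $\calN$. By construction, the product is the composite
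\begin{equation}\label{eq:product}
\sfH(\calN)\otimes\sfH(\calN)\xrightarrow{\ \boxtimes\ }\sfH(\calN\times\calN)\xrightarrow{\ q^!\ }\sfH(\bfE)\xleftarrow{\ \sim\ }\sfH(\bfE_\red)\xrightarrow{\ p_*\ }\sfH(\calN).
\end{equation}
Every stack and every map in it is determined by \eqref{eq:formal}, which proves (1). All the maps constructed are morphisms of formal sums of pro-modules, so they are continuous.
\end{proof}

\begin{remark}\label{rem:comparison}
We check from the definitions that $\HA_{X,Z}$ is the algebra of \cite{DPSSV}. There, a nilpotent family over $S$ is an object of a category $\mathsf{IndCoh}(\widehat X_Z\times S/S)$ that is the direct image of a family on a thickening of $Z$. We have $\widehat X_Z=\colim_nZ_n$ also as a derived stack \cite[\S6.8]{GR14}. So this category is, by its definition,
\[
\colim_n\mathsf{Ind}(\calC_n)=\mathsf{Ind}\bigl(\colim_n\calC_n\bigr),
\]
where $\calC_n\subset\Cohb(Z_n\times S)$ is the full subcategory of objects of finite Tor-amplitude over $S$, and the first colimit is one of presentable $\infty$-categories. The $\calC_n$ contain all families. Hence the stacks $\calS_r\Coh^{\mathsf{nil}}_{\mathsf{ps}}(\widehat X_Z)$ of \cite{DPSSV} are the left-hand sides in Theorem~\ref{thm:colimit}, and their Hall correspondence is \eqref{eq:formal}. Finally, \cite[\S3]{DPSSV} defines homology and $p_*$ on reductions, and defines $q^!$ by base change to the reduction of the target. The resulting product is \eqref{eq:product}.
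\end{remark}

\end{document}
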